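# A Short Proof of the Tensor Rank Classification of Dynamic Programming

Claude

*Autonomous unpublished manuscript*

## Abstract

Alman, Turok, Yu, and Zhang [ITCS 2024] determined when the standard dynamic program for shortest paths in a $k$-dimensional grid can be polynomially improved, in terms of the rank or slice rank of its cost tensors. We give a much shorter proof. The hardness results come from a lemma that merges several low-rank tensors into one, together with the observation that a path enters a corner of the grid exactly once. The algorithms come from cutting the grid into tiles, with no divide and conquer and no induction on $k$.

We also repair the case of slice rank 1, which turns out to be equivalent to All-Pairs Shortest Paths.

## 1 Introduction

A dynamic program (DP) fills in a table by trying every possible last step for every entry. When the costs of the steps are structured, most of this work can sometimes be skipped. Consider an airplane that flies past airports $x_1<\dots<x_n$ and pays $(x_j-x_i-L)^2$ for a hop from $i$ to $j$. Its cost matrix has rank at most 3, and the best route can be found in far less than the quadratic time of the obvious DP [HL87]. How little structure is enough for such a speedup?

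### 1.1 Least Weight Subsequence Problems

The airplane problem is an instance of Least Weight Subsequence (LWS) [HL87], the recurrence $T[j]=\min_{i<j}\{T[i]+w[i,j]\}$. Künnemann, Paturi, and Schneider [KPS17] showed that LWS with a low-rank matrix is subquadratic-equivalent to Minimum Inner Product (Min-IP).

Min-IP is truly subquadratic in constant dimension [Yao82]. Under the Strong Exponential Time Hypothesis (SETH), Williams [Wil18] proved it hard in dimension $\mathrm{poly}(\log\log n)$, and Chen [Che20] lowered this to $2^{O(\log^* n)}$. Saha, Xu, and Ye [SXY26] recently reached every constructible superconstant dimension for two sets of vectors, using deep algebraic number theory. That stronger bound is not part of the classification below, and we neither use nor reprove it.

Alman, Turok, Yu, and Zhang [ATYZ24] introduced the $k$-dimensional version, $k$D LWS. It asks for a cheapest path across the grid $[n]^k$, where each step increases one coordinate and the costs are given by tensors of order $k+1$. The standard DP takes $O(n^{k+1})$ time. They also studied a polygon triangulation recurrence, 2D LWS$^{\mathsf{PT}}$.

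### 1.2 Main Results and Proof Structure Overview

We prove their classification in the following form. The problems are defined in Section 2.

**Theorem 1.1.** Fix $k\ge1$.

1. For every constant $d$, there is an $\varepsilon>0$ such that $k$D LWS with rank $d$ can be solved in time $O(n^{k+1-\varepsilon})$.
2. There is a function $D(n)=2^{O(\log^* n)}$ with the following property. If $k$D LWS with rank $D(n)$ can be solved in time $O(n^{k+1-\varepsilon})$ for some $\varepsilon\in(0,1]$, then $(k+1)$OV in dimension $O(\log n)$ can be solved in time $n^{k+1-\varepsilon+o(1)}$, and SETH fails.
3. 2D LWS with slice rank 1 can be solved in truly subcubic time.
4. A truly subcubic algorithm for 2D LWS with slice rank 3 gives one for All-Pairs Shortest Paths (APSP).

Part 2 with $k=2$, and part 4, also hold for 2D LWS$^{\mathsf{PT}}$.

The APSP conjecture was recently refuted [AV26], and a refutation of the Exponential Time Hypothesis, hence of SETH, has been announced [Ope26]. We therefore state parts 2 and 4 as reductions. Their proofs use neither refutation.

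**Hardness.** The longest step in [ATYZ24] adapts Chen's reduction. It recursively constructs encodings and sets of accepting values, with separate small and large cases and a block length defined by an implicit equation.

We keep Chen's idea of nesting the Chinese remainder theorem, but replace this construction by one closure property: *several tensors of rank $d$ are residues of a single tensor of rank $d$*. We merge until one tensor is left. Each round multiplies the total bit length by a constant and exponentiates the number of tensors that the next round can merge. This is the whole analysis.

To pass to $k$D LWS we use the zero padding of [ATYZ24]. Following a path, in place of an induction over the table, verifies it in a few lines for rank and slice rank at once.

**Algorithms.** In [ATYZ24], the constant-rank algorithm passes through divide and conquer on diagonal bands and a hierarchy of static problems, and then calls a geometric algorithm. We use a single level of ordinary tiling. We also include a proof of the geometric step.

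**Slice rank 1.** One of the three shapes of a slice rank 1 tensor leads to a general $(\min,+)$ product, which the argument in the arXiv version of [ATYZ24] does not cover. For this shape only, we call the algorithm of [AV26]. This dependence is unavoidable: Theorem 3.8 shows that part 3 itself implies a truly subcubic algorithm for APSP.

### 1.3 Organization

Section 2 gives definitions and states the results we cite. Section 3 treats $k$D LWS, and Section 4 treats polygon triangulation. Section 5 contains the merging argument and can be read directly after Section 2.

## 2 Preliminaries

We work on a word RAM with $O(\log n)$-bit words. Logarithms are to base 2, and $\log^* n$ is the number of logarithms needed to bring $n$ down to at most 1. Intervals are intervals of integers. *Truly subcubic* means time $O(n^{3-\varepsilon})$ for some $\varepsilon>0$.

### 2.1 Tensor Ranks

A tensor $A$ of order $r$ and side $n$ has *rank $d$* if it is given as
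$$A[i_1,\dots,i_r]=\sum_{u=1}^d\ \prod_{\ell=1}^r x_\ell[i_\ell,u].$$
We call the numbers $x_\ell[i,u]$ its *factor entries*. It has *slice rank $d$* if it is given as a sum of $d$ terms, each a function of one index times a function of the remaining indices. Zero terms are allowed. All numbers in these decompositions are integers of absolute value $n^{O(1)}$. We write $\min A$ for the least entry of $A$.

### 2.2 Higher-Dimensional LWS

**Definition 2.1 ($k$D LWS).** The input consists of tensors $w_1,\dots,w_k$ of order $k+1$ and side $n$. A *step* along axis $\ell$ into $j\in[n]^k$ raises the $\ell$-th coordinate from some $i<j_\ell$ to $j_\ell$, and costs $w_\ell[j_1,\dots,j_k,i]$. Let $T[j]$ be the least cost of a path of steps from $(1,\dots,1)$ to $j$. The goal is to compute $T[n,\dots,n]$.

An instance has (slice) rank $d$ if every $w_\ell$ does.

**Definition 2.2 (2D LWS$^{\mathsf{PT}}$).** Given $w$ of order 3, compute $T[1,n]$, where $T[i,i+1]=0$ and otherwise
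$$T[i,j]=\min_{i<p<j}\{T[i,p]+T[p,j]+w[i,j,p]\}.$$

This is the least cost of a triangulation of a convex $n$-gon in which the triangle $i<p<j$ costs $w[i,j,p]$.

### 2.3 SETH, OV, and Min-IP

Let $A$ have order $r$ and rank $d$. The problem *$r$Min-IP* asks for $\min A$. When all factor entries are 0 or 1, the problem *$r$OV in dimension $d$* asks whether $A$ has a zero entry.

SETH says that there is no $\delta>0$ such that, for every $q$, $q$-SAT on $\nu$ variables can be solved in time $O(2^{(1-\delta)\nu})$. The sparsification lemma [IPZ01] says that for all $q$ and $\eta>0$, a $q$-CNF can be rewritten in time $2^{\eta\nu}\mathrm{poly}(\nu)$ as a disjunction of at most $2^{\eta\nu}$ $q$-CNFs with $O_{q,\eta}(\nu)$ clauses each.

**Lemma 2.3** ([Wil05])**.** Let $r\ge2$ and $\varepsilon\in(0,1]$. If $r$OV in dimension $c\log n$ can be solved in time $n^{r-\varepsilon+o(1)}$ for every constant $c$, then SETH fails.

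*Proof.* Sparsify with $\eta=\varepsilon/(2r)$. For each resulting formula, split the variables into $r$ groups with $n=2^{\lceil\nu/r\rceil}$ assignments each, adding dummy variables if needed. Set $x_\ell[\alpha,u]=0$ if assignment $\alpha$ to group $\ell$ satisfies clause $u$, and $x_\ell[\alpha,u]=1$ otherwise. Each entry of $A$ counts the clauses falsified by a full assignment. The total time is $2^{(1-\varepsilon/(2r)+o(1))\nu}$ for every $q$. ∎

### 2.4 All-Pairs Shortest Paths

*Minimum Triangle* gives three $n\times n$ matrices $X,Y,Z$ with entries in $[0,W]$, where $1\le W\le n^{O(1)}$, and asks for
$$\Delta=\min_{a,b,c}\{X[a,c]+Y[a,b]+Z[b,c]\}.$$
After making missing edges heavy and shifting all weights, this detects negative triangles. So a truly subcubic algorithm for it gives one for APSP [VW18].

**Theorem 2.4** ([AV26, Theorem 2])**.** The $(\min,+)$ product of two $s\times s$ integer matrices with entries of absolute value $s^{O(1)}$ can be computed deterministically in time $O(s^{2.9995})$.

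## 3 $k$-dimensional Least Weight Subsequence ($k$D LWS)

### 3.1 Rank $d$

**Theorem 3.1** ($(k+1)$Min-IP $\to$ $k$D LWS)**.** Given a tensor $A$ of order $k+1$ and side $n$, one can construct in linear time a $k$D LWS instance of side $2n$ whose answer is $\min A$. The construction preserves rank and slice rank.

*Proof.* Let $B=(n,2n]^k$, and take $w_1=\dots=w_k=w$, where
$$w[j_1,\dots,j_k,i]=\begin{cases}A[j_1-n,\dots,j_k-n,i]&\text{if } j\in B\text{ and } i\le n,\\ 0&\text{otherwise.}\end{cases}$$
Shifting indices and padding with zeros preserves the form of every term of a decomposition.

A step costs an entry of $A$ if it enters $B$ from outside, and is free otherwise. Every path across the grid enters $B$ exactly once, so its cost is an entry of $A$. Every entry occurs, since for any $j\in B$ and $i\le n$ some path steps from $(i,j_2,\dots,j_k)$ to $j$. ∎

**Corollary 3.2.** Part 2 of Theorem 1.1 holds.

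*Proof.* Theorem 5.2 below reduces $(k+1)$OV to $n^{o(1)}$ instances of $(k+1)$Min-IP with rank $2^{O(\log^* n)}$. Solve each by Theorem 3.1, and apply Lemma 2.3. ∎

For the algorithms, let $s=\lceil\sqrt n\,\rceil$ and cut $[n]$ into $O(\sqrt n)$ intervals of length at most $s$. A *tile* is a product of $k$ of these intervals. Suppose that tiles $P$ and $Q$ differ in exactly one interval, and that $P$ comes first. Given $T$ on $P$, a *transfer* computes for every $j\in Q$ the least cost of reaching $j$ with a last step from $P$.

**Lemma 3.3.** If every transfer takes time $O(s^{k+1-\varepsilon})$, where $\varepsilon\in(0,1]$, then $k$D LWS can be solved in time $O(n^{k+1-\varepsilon/2})$.

*Proof.* Process the tiles in lexicographic order. For each tile, perform its $O(\sqrt n)$ incoming transfers. Then run the standard DP on the steps inside the tile, at cost $O(s)$ per point. The total time is
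$$O\big(n^{(k+1)/2}s^{k+1-\varepsilon}+n^ks\big)=O(n^{k+1-\varepsilon/2}).\qquad∎$$

The next lemma is classical. Its proof combines the point location of Dobkin and Lipton [DL76] with the grouping used by Yao [Yao82].

**Lemma 3.4.** For every constant $d$ there is an $\varepsilon>0$ such that, given $s$ affine functions and $s$ points in $\mathbb R^d$, the least function value at every point can be found in total time $O(s^{2-\varepsilon})$.

*Proof.* We first claim that there is a constant $c=c(d)$ with the following property. Given at most $h$ affine functions, where $h\ge2$, we can split the points in time $O(s\log h+h^c)$ into at most $h^c$ classes, on each of which every function has constant sign.

For $d=0$ one class suffices. For $d\ge1$, write a point as $(y,z)$ with $z\in\mathbb R$. Each function either ignores $z$ or is a nonzero multiple of $z-g(y)$ for an affine $g$. Inductively classify the projections $y$ by the functions of the first kind and by all differences $g-g'$. These are at most $h^2$ functions.

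Within a class the values $g(y)$ have a fixed order, including ties. Sort them once, and locate each member's $z$ among them by binary search. This splits the class into at most $2h+1$ parts and proves the claim with $c(d)=2c(d-1)+3$. Every number used is a rational obtained from the input by $O_d(1)$ operations, so it fits in $O(1)$ words.

Now divide the $s$ functions into groups of size at most $h=\lfloor s^{1/(2c+1)}\rfloor$. For each group, classify the points by the pairwise differences of its functions. One function is least throughout each class, and we find it by testing one member. This costs $O(s\log s+h^{2c+1})=O(s\log s)$ per group, and $O(s^2\log s/h)$ in total. ∎

**Theorem 3.5.** Part 1 of Theorem 1.1 holds.

*Proof.* A transfer along axis $\ell$ splits into at most $s^{k-1}$ lines. Fix one, and write $T_i$ for the value of $T$ at its $i$-th position. The step from $i$ into $j$ costs $\langle a_i,b_j\rangle$, where $a_i\in\mathbb Z^d$ is the last factor of $w_\ell$ and $b_j$ is the coordinatewise product of its other $k$ factors. So we must minimize the functions $y\mapsto T_i+\langle a_i,y\rangle$ at the points $b_j$. Apply Lemma 3.4 to each line, and then Lemma 3.3. ∎

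### 3.2 Slice Rank 2D LWS

**Theorem 3.6.** Part 4 of Theorem 1.1 holds.

*Proof.* The tensor $A[a,b,c]=X[a,c]+Y[a,b]+Z[b,c]$ has slice rank 3, and $\min A=\Delta$. Apply Theorem 3.1. ∎

**Theorem 3.7.** Part 3 of Theorem 1.1 holds.

*Proof.* By Lemma 3.3 and symmetry, it suffices to compute
$$\mu[i,j]=\min_p\{T[p,j]+w_1[i,j,p]\}$$
in time $O(s^{3-\varepsilon})$, where each of $i,j,p$ takes at most $s$ values.

If $w_1=g(i)f(j,p)$ or $w_1=g(p)f(i,j)$, fixing $j$ leaves a cost matrix of rank 1. Apply Lemma 3.4 for each $j$.

Otherwise $w_1=g(j)f(i,p)$. Columns with $g(j)=0$ are immediate, and columns with $g(j)<0$ can be handled separately after negating $f$ and $g$. So assume $1\le g(j)\le L$, where $L=n^{O(1)}$ is an integer. One call to Theorem 2.4 computes
$$R[i,j]=\min_p\Big\{Lf(i,p)+\big\lfloor L\,T[p,j]/g(j)\big\rfloor\Big\}=\big\lfloor L\,\mu[i,j]/g(j)\big\rfloor .$$
Since $g(j)\le L$, we recover $\mu[i,j]=\lceil g(j)R[i,j]/L\rceil$. ∎

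The next result is not needed for Theorem 1.1. It strengthens part 4 and explains why Theorem 2.4 had to be used.

**Theorem 3.8** (APSP $\to$ 2D LWS)**.** A truly subcubic algorithm for 2D LWS with slice rank 1 gives one for APSP.

*Proof.* We reduce from Minimum Triangle, using a grid of side $2n+1$. Let $H=(n+4)W$, and let $a,b,c$ range over $[n]$.

- A vertical step from $(p,j)$ to $(i,j)$ is free if $j$ is odd and costs $f(p,i)$ if $j$ is even. Here $f(a,n+b)=Y[a,b]-H$, and all other values of $f$ are $H$.
- A horizontal step into $(i,j)$ costs $h(i,j)$. Here $h(a,2c)=X[a,c]+(n-c)W$ and $h(n+b,2c+1)=Z[b,c]+cW$. In the last row $h=0$, and all other values of $h$ are $H$.

Both tensors have slice rank 1. The path
$$(1,1),\ (a,1),\ (a,2c),\ (n+b,2c),\ (n+b,2c+1),\ (2n+1,2c+1),\ (2n+1,2n+1),$$
with repeated points omitted, costs $X[a,c]+Y[a,b]+Z[b,c]+nW-H<0$.

An optimal path therefore has a negative step, necessarily of the form $(a,2c)\to(n+b,2c)$. No path has two such steps, so an optimal path has no step of cost $H$. The preceding step is then horizontal and costs $h(a,2c)$. The following step is horizontal and costs $Z[b,c']+c'W\ge Z[b,c]+cW$ for some $c'\ge c$. All remaining steps are nonnegative. Hence the answer is $\Delta+nW-H$. ∎

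**Remark 3.9 (Static versions).** In the static problem of [ATYZ24], $T$ is given on the band of points with coordinate sum in $[a,a+N)$. For each point in the next band of width $N$, one must minimize over steps from the first band. We did not need this problem, but its classification follows in the same way.

For constant rank, Lemma 3.4 on each line gives time $O(N^{2-\varepsilon}n^{k-1})$. For slice rank 1, make $T$ large outside the first band and use the proof of Theorem 3.7 with $s=n$.

For hardness, modify Theorem 3.1 by taking $B=(kn,(k+1)n]^k$ and repeating the last index of $A$ periodically over $[kn]$. Then $T=0$ outside $B$. Take $a=k$ and $N=k^2n$. The first band misses $B$, the second contains $B$, and every step into $B$ from a coordinate $i\le n$ starts in the first band. So the least output on $B$ is $\min A$.

## 4 Polygon Triangulation (2D LWS$^{\mathsf{PT}}$)

**Theorem 4.1** (3Min-IP $\to$ 2D LWS$^{\mathsf{PT}}$)**.** Given a tensor $A$ of order 3 and side $n$, one can construct in linear time a 2D LWS$^{\mathsf{PT}}$ instance on $3n$ vertices whose answer is $\min A$. The construction preserves rank and slice rank.

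*Proof.* Let $w[i,j,p]=A[i,j-2n,p-n]$ if $i\le n<p\le2n<j$, and let $w=0$ elsewhere. Call a pair $(i,j)$ *long* if $i\le n$ and $j>2n$. If a pair is not long, every triangle on the vertices $i,\dots,j$ is free.

Splitting a long pair at $p\in(n,2n]$ costs an entry of $A$ and leaves no long pair. Splitting it elsewhere is free and leaves exactly one long pair. The pair $(1,3n)$ is long, and no long pair is a base case. So the cost of every triangulation is one entry of $A$. Every entry occurs, because every triangle belongs to some triangulation. ∎

Using Theorem 4.1 in place of Theorem 3.1 in Corollary 3.2 and Theorem 3.6 proves the last sentence of Theorem 1.1.

## 5 Reduction from $r$OV to $r$Min-IP with Rank $2^{O(\log^* n)}$

Fix the order $r\ge2$. Call a rank $d$ tensor *$M$-bounded* if its factor entries lie in $[0,M)$. When $M\ge d$, the entries of such a tensor lie in $[0,M^{r+1})$. We use the Chinese remainder theorem and the elementary fact that the $M$-th prime is at most $M^2$ for $M\ge2$.

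**Lemma 5.1 (Merging).** Let $A_1,\dots,A_t$ be $M$-bounded tensors of rank $d$, where $M\ge\max(d,t,2)$. There are moduli $q_1,\dots,q_t$ and an $M^{(r+3)t}$-bounded tensor $A$ of rank $d$ such that $A_j=A\bmod q_j$, entrywise, for every $j$.

*Proof.* Let $q_j$ be the least power of the $j$-th prime that is at least $M^{r+1}$. Then $q_j\le M^{r+3}$. Choose each factor entry of $A$ in $[0,q_1\cdots q_t)$ to be congruent, modulo every $q_j$, to the corresponding factor entry of $A_j$. Then $A\equiv A_j\pmod{q_j}$, and the entries of $A_j$ lie in $[0,q_j)$. ∎

**Theorem 5.2** ($r$OV $\to$ $r$Min-IP)**.** Let $C=2(r+3)$ and $d=C^{2\log^* n}$. An $r$OV instance of dimension $m=O(\log n)$ reduces in time $n^{1+o(1)}$ to $n^{o(1)}$ instances of $r$Min-IP with side $n$, rank $(d+1)^2$, and factor entries of absolute value $n^{o(1)}$.

*Proof.* Assume $n$ is large. Divide the $m$ rank-one terms of the input into $b_0=\lceil m/d\rceil$ groups of size at most $d$. This writes the input as a sum of $b_0$ nonnegative $d$-bounded tensors of rank $d$. We must decide whether they all vanish at a common position.

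*Merging.* Start with $b=b_0$ and $M=d$. While there are $b>1$ tensors, all $M$-bounded, merge them in batches of $t=\min(b,M)$, filling the last batch with zero tensors. The new parameters are
$$b'=\lceil b/t\rceil\le 2b/t,\qquad M'=M^{(r+3)t}.$$
So each round multiplies $b\log M$ by at most $C$.

Every round except the last has $t=M<b\le n$ and $M'\ge2^M$. Hence there are at most $\log^* n+1$ rounds. We end with a single $M$-bounded tensor $A$ of rank $d$, where
$$\log M\le C^{\log^* n+1}\,b_0\log d\le C\sqrt d\,\Big(\frac md+1\Big)\log d=o(\log n).$$
The last equality holds because $d\to\infty$ and $d=o(\log n)$.

*Finding a zero.* Each of the $b_0$ starting tensors is obtained from $A$ by reducing its entries modulo a known sequence of moduli. Let $V$ consist of the integers in $[0,M^{r+1})$ that all $b_0$ sequences reduce to zero. The input has a zero exactly when $A$ has an entry in $V$.

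Now, as in [Wil18], try every $v\in V$. The tensor $A-v$ has rank $d+1$, so its entrywise square has rank $(d+1)^2$. The minimum of this square is zero exactly when $A$ has an entry equal to $v$.

There are at most $M^{r+1}=n^{o(1)}$ candidates for $V$, and each is tested in polylogarithmic time. Every tensor above has $n\cdot\mathrm{polylog}(n)$ factor entries of $o(\log n)$ bits, each computed in polylogarithmic time. The reduction therefore takes time $n^{1+o(1)}$. ∎
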